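\documentclass{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\operatorname{Id}}

\begin{document}
\title{Graded codimensions and Gram matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{graded algebra, polynomial identity, codimensions, exponent, Gram matrix}
\subjclass[2020]{16R10, 16W50, 16P90}

\begin{abstract}
Let $A$ be a finite dimensional algebra in characteristic zero, graded by a finite abelian group. Aljadeff, Giambruno and La Mattina proved that, up to polynomial factors, the graded codimensions of $A$ grow like $d^n$, where $d$ is the dimension of a certain semisimple subalgebra. We give a short proof of their theorem. The upper bound is a count of substitutions, and the lower bound comes from the Cauchy--Schwarz inequality applied to a Gram matrix of monomials. The proof uses no alternating or central polynomials, no representations of symmetric groups and no classification of graded simple algebras.
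\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic zero, $G$ a finite abelian group and $A$ a finite dimensional $G$-graded associative $F$-algebra. The graded codimension $c_n^G(A)$ is the dimension of the space of multilinear graded polynomials of degree $n$, taken modulo the graded identities of $A$. For trivial $G$, Giambruno and Zaicev showed that the $n$-th roots of these numbers converge to an integer (\cite{GZ1}, \cite{GZ2}), and the case $|G|=2$ was settled in \cite{BGP}. Aljadeff, Giambruno and La Mattina \cite{AGL} then proved, for any finite abelian $G$ and non-nilpotent $A$, that
$$
\alpha_1n^{k_1}d^n\le c_n^G(A)\le \alpha_2n^{k_2}d^n
$$
for some constants $\alpha_1,\alpha_2>0$ and $k_1,k_2$. When $F$ is algebraically closed, $d$ is the dimension of an explicitly described semisimple graded subalgebra of $A$. Our purpose is to give an elementary proof of this theorem, with the same $d$ and with explicit constants.

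The proof in \cite{AGL} constructs multialternating polynomials from the classification of graded simple algebras \cite{BSZ} and from Formanek's theorem on Regev's central polynomial \cite{For}. It then estimates the degrees of the characters in the cocharacter, and it needs Berele's bound on their multiplicities \cite{Ber}. The existence and integrality of the exponent were later extended to graded PI-algebras and to all finite groups (\cite{GL}, \cite{AG}). Gordienko (\cite{Go1}, \cite{Go2}) proved the two-sided estimate for finite dimensional algebras with generalized Hopf actions. His argument does not need the classification, but it retains the alternating polynomials, the cocharacters and the bound on multiplicities. For graded simple algebras, finer asymptotics were obtained by Karasik and Shpigelman \cite{KS} through invariant theory, following Regev's work on matrix algebras \cite{Reg}. We do not address these extensions and refinements.

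We work with monomials only. On $r\times r$ matrix units, the $(1,1)$ entry of a multilinear monomial is a vector of zeros and ones. The inner products of these vectors are computed by counting cycles of permutations, and they are small enough on average to force the span to have dimension at least $r^{2n}/(n+1)^{r^2}$. The dual group of $G$ permutes transitively the matrix summands of a graded simple algebra, and this carries the estimate over to $A$. Apart from Wedderburn's theorem, the only structural result we quote is the invariant Wedderburn--Malcev decomposition, which is needed already to define $d$.

Several ingredients are borrowed. Admissible subalgebras, and the linking of simple components through the radical, come from \cite{GZ1} and \cite{AGL}. The realization of codimensions inside $\operatorname{Hom}(A^{\otimes n},A)$ is standard (\cite{Go1}, \cite{KS}). The closest precedent for Section~\ref{lower} is the work of Aljadeff, Janssens and Karasik \cite{AJK}, who, in the ungraded case, distribute the variables among the simple components and then apply Regev's asymptotics. The correspondence between matrix monomials and long cycles goes back to Razmyslov and Procesi (see \cite{Pro}). The Gram matrix of permutation operators is well known (see \cite{Har}), as is the rank inequality of Remark~\ref{rank} (see \cite{Alon}). The order of growth in Proposition~\ref{matrix} also follows from the much deeper results of \cite{Reg}. What appears to be new is its derivation from the Gram matrix, and the resulting proof of the graded theorem.

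\section{Preliminaries}

Until Corollary~\ref{anyfield}, the field $F$ is algebraically closed of characteristic zero. The algebra $A=\bigoplus_{g\in G}A_g$ is finite dimensional and need not have a unit. Consider free variables $x_{t,g}$, with $t\ge1$ and $g\in G$. A polynomial in these variables belongs to the ideal $\I^G(A)$ of graded identities if it vanishes whenever each $x_{t,g}$ is given a value in $A_g$. Let $P_n^G$ be the span of the monomials $x_{\sigma(1),h_1}\cdots x_{\sigma(n),h_n}$, with $\sigma\in S_n$ and $h_1,\ldots,h_n\in G$. By definition,
$$
c_n^G(A)=\dim \frac{P_n^G}{P_n^G\cap \I^G(A)}.
$$

Write $\pi_g\colon A\to A_g$ for the projections. The group $\hat G=\operatorname{Hom}(G,F^*)$ acts on $A$ by the automorphisms $\psi(a)=\sum_g\psi(g)\pi_g(a)$. The character table of $G$ is invertible, so the operators $\psi$ and the operators $\pi_g$ have the same linear span. In particular, the graded subspaces of $A$ are exactly the $\hat G$-invariant ones.

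\begin{remark}\label{maps}
We have $c_n^G(A)=\dim W_n$, where $W_n$ is the span of the $n$-linear maps
$$
(a_1,\ldots,a_n)\longmapsto \psi_1(a_{\sigma(1)})\cdots\psi_n(a_{\sigma(n)}),
\qquad \sigma\in S_n,\quad \psi_1,\ldots,\psi_n\in\hat G,
$$
from $A^n$ to $A$.
\end{remark}

\begin{proof}
Send $f\in P_n^G$ to the $n$-linear map $\tilde f$ obtained by putting $x_{t,g}=\pi_g(a_t)$. Every graded substitution has this form, so the kernel of $f\mapsto\tilde f$ is $P_n^G\cap\I^G(A)$. The image is $W_n$, because the $\pi_g$ and the $\psi$ have the same span.
\end{proof}

\begin{remark}\label{rank}
Let $v_1,\ldots,v_p\in\mathbb Z^N$ be non-zero, and let $\langle\ ,\ \rangle$ be the standard inner product. Then
$$
\dim\operatorname{span}_F\{v_1,\ldots,v_p\}\ \ge\
\frac{\big(\sum_i\langle v_i,v_i\rangle\big)^2}{\sum_{i,j}\langle v_i,v_j\rangle^2}.
$$
\end{remark}

\begin{proof}
An integer matrix has the same rank over $F$ and over $\mathbb R$. So the dimension on the left is the rank $s$ of the real symmetric matrix $M=(\langle v_i,v_j\rangle)$. The Cauchy--Schwarz inequality for the $s$ non-zero eigenvalues of $M$ gives $(\operatorname{tr}M)^2\le s\operatorname{tr}(M^2)$.
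\end{proof}

\section{The setting and the upper bound}

Let $J$ be the Jacobson radical of $A$, and fix $l\ge0$ with $J^{l+1}=0$. Every automorphism preserves $J$. Taft's theorem \cite{Taft} states that when a finite group acts by automorphisms on a finite dimensional algebra in characteristic zero, the radical has an invariant complement which is a semisimple subalgebra. Applied to $\hat G$, it gives
$$
A=B\oplus J
$$
with $B$ a semisimple graded subalgebra. We call the minimal ideals of $B$ its \emph{blocks}. They are full matrix algebras over $F$, their direct sum is $B$, and $\hat G$ permutes them. Adding up the blocks in each orbit, we get
$$
B=B_1\oplus\cdots\oplus B_m.
$$
The $B_i$ are the minimal graded ideals of $B$, that is, its graded simple components.

\begin{definition}[\cite{AGL}]\label{defd}
Let $C_1,\ldots,C_k$, with $k\ge1$, be distinct members of $\{B_1,\ldots,B_m\}$. Their sum is \emph{admissible} if, in some ordering, $C_1JC_2\cdots JC_k\ne0$. The largest dimension of an admissible subalgebra is denoted by $d$. If $B=0$ we put $d=0$.
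\end{definition}

Each $B_i$ is admissible, so $d=0$ exactly when $A$ is nilpotent.

\begin{lemma}\label{upperlemma}
If $d\ge1$, then $c_n^G(A)\le 2^m(\dim A)^{l+1}n^ld^n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Choose a basis of $A$ which is a union of bases of $B_1,\ldots,B_m$ and $J$. Call an $n$-tuple of basis elements \emph{relevant} if some map in $W_n$ is non-zero on it. A map in $W_n$ is determined by its values on the relevant tuples, so $c_n^G(A)$ is at most $\dim A$ times their number.

If $(a_1,\ldots,a_n)$ is relevant, then some product $\psi_1(a_{\sigma(1)})\cdots\psi_n(a_{\sigma(n)})$ is non-zero. Each factor lies in the same subspace, among $B_1,\ldots,B_m,J$, as the basis element it comes from. Hence at most $l$ of the $a_t$ lie in $J$.

Let $C_1,\ldots,C_k$ be the components $B_i$ that contain a factor, in order of first occurrence, and mark the first factor from each. Between two consecutive marked factors there must be a factor from $J$, because $C_iBC_{i+1}=C_iC_{i+1}=0$. If $k\ge1$, the part of the product from the first marked factor to the last is therefore a non-zero element of $C_1JC_2\cdots JC_k$. Thus all the $a_t$ outside $J$ lie in one admissible subalgebra.

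There are at most $2^m$ admissible subalgebras. So the number of relevant tuples is at most
$$
2^m\sum_{j=0}^{l}\binom nj(\dim J)^jd^{n-j}\le 2^m(1+n\dim J)^ld^n\le 2^m(n\dim A)^ld^n.
$$
This gives the stated bound.
\end{proof}

\section{Matrix algebras and long cycles}

For $n,r\ge1$, let $U_n(r)$ be the span of the $n$-linear forms
$$
(a_1,\ldots,a_n)\longmapsto (a_{\sigma(1)}\cdots a_{\sigma(n)})_{11},\qquad\sigma\in S_n,
$$
on $M_r(F)$, where the subscript denotes the $(1,1)$ entry. Put $U_0(r)=F$. The space of all $n$-linear forms has dimension $r^{2n}$, and we show that $U_n(r)$ falls short of this by at most a polynomial factor.

Let $z(\sigma)$ be the number of cycles of $\sigma\in S_n$, fixed points included. A permutation in $S_n$ arises uniquely from one in $S_{n-1}$, either by adding $n$ as a fixed point or by inserting it into a cycle after one of the other $n-1$ letters. Hence, for every integer $q\ge1$,
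\begin{equation}\label{cycles}
\sum_{\sigma\in S_n}q^{z(\sigma)}=q(q+1)\cdots(q+n-1)
=n!\prod_{t=1}^{q-1}\frac{n+t}{t}\le n!\,(n+1)^{q-1}.
\end{equation}

\begin{proposition}\label{matrix}
For all $n\ge0$ and $r\ge1$,
$$
\dim U_n(r)\ge \frac{r^{2n}}{(n+1)^{r^2}}.
$$
\end{proposition}

\begin{proof}
Assume $n\ge1$. To each of the $(n-1)!$ cycles $\rho\in S_n$ of length $n$ attach the form
$$
v_\rho(a_1,\ldots,a_n)=\big(a_1a_{\rho(1)}a_{\rho^2(1)}\cdots a_{\rho^{n-1}(1)}\big)_{11},
$$
which lies in $U_n(r)$. Identify $v_\rho$ with the vector of its values on the tuples of matrix units $(E_{\alpha(1),\beta(1)},\ldots,E_{\alpha(n),\beta(n)})$, where $\alpha$ and $\beta$ range over the maps $\{1,\ldots,n\}\to\{1,\ldots,r\}$. By the multiplication rule for matrix units, the value is $1$ if
$$
\alpha(1)=1\quad\text{and}\quad\beta=\alpha\circ\rho,
$$
and it is $0$ otherwise. So $\langle v_\rho,v_\tau\rangle$ counts the maps $\alpha$ with $\alpha(1)=1$ and $\alpha\circ\rho=\alpha\circ\tau$. The last condition says that $\alpha$ is constant on the cycles of $\rho\tau^{-1}$. Therefore
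$$
\langle v_\rho,v_\tau\rangle=r^{z(\rho\tau^{-1})-1}.
$$
In particular $\sum_\rho\langle v_\rho,v_\rho\rangle=(n-1)!\,r^{n-1}$. For fixed $\rho$ the permutations $\rho\tau^{-1}$ are distinct, so (\ref{cycles}) with $q=r^2$ gives
$$
\sum_{\rho,\tau}\langle v_\rho,v_\tau\rangle^2
\le (n-1)!\sum_{\sigma\in S_n}r^{2z(\sigma)-2}
\le (n-1)!\,n!\,r^{-2}(n+1)^{r^2-1}.
$$
By Remark~\ref{rank}, $\dim U_n(r)\ge r^{2n}/\big(n(n+1)^{r^2-1}\big)$, and the proposition follows.
\end{proof}

\section{Computing the graded exponent}\label{lower}

We return to $A=B\oplus J$. Suppose that $d\ge1$, and fix an admissible subalgebra $C=C_1\oplus\cdots\oplus C_k$ of dimension $d$, with $C_1JC_2\cdots JC_k\neq0$. For $n\ge1$ we have
\begin{equation}\label{summands}
C^{\otimes n}=\bigoplus_{\mathbf R}R_1\otimes\cdots\otimes R_n,
\end{equation}
where $\mathbf R=(R_1,\ldots,R_n)$ runs over all sequences of blocks contained in $C$. We shall apply Proposition~\ref{matrix} to each summand separately.

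\begin{lemma}\label{lowerlemma}
For all $n\ge1$ we have $c^G_{n+k+1}(A)\ge d^n/(n+1)^d$.
\end{lemma}

\begin{proof}
Fix matrix units in every block. Then $C_i=\sum_eC_ie$, where $e$ runs over the diagonal matrix units lying in $C_i$. Hence $C_1e_1JC_2e_2\cdots JC_ke_k\ne0$ for some diagonal matrix units $e_i\in C_i$. Since $JC_i\subseteq J$, there are $b_1,\ldots,b_{k-1}\in J$ with
$$
w=e_1b_1e_2\cdots b_{k-1}e_k\ne0.
$$
Let $D_i\cong M_{r_i}(F)$ be the block containing $e_i$, numbered so that $e_i=E_{11}$. Note that $r_1^2+\cdots+r_k^2\le d$. For $c\in B$, let $\varphi_i(c)$ be the $(1,1)$ entry of the $D_i$-component of $c$, so that $e_ice_i=\varphi_i(c)e_i$. Put $u_0=e_1$, $u_k=e_k$ and $u_i=e_ib_ie_{i+1}$ for $0<i<k$. Then
\begin{equation}\label{link}
u_0c_1u_1c_2\cdots c_ku_k=\varphi_1(c_1)\cdots\varphi_k(c_k)\,w
\qquad(c_1,\ldots,c_k\in B).
\end{equation}
This remains true if some $c_i$ are empty products, with $\varphi_i(c_i)$ then read as $1$. The blocks of $C_i$ form a single orbit, so for each block $R\subseteq C_i$ we can choose $\psi_R\in\hat G$ with $\psi_R(R)=D_i$.

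Now fix $\mathbf R=(R_1,\ldots,R_n)$. Put $I_i=\{t: R_t\subseteq C_i\}$ and $n_i=|I_i|$. Choose an ordering of each set $I_i$, and let $f_i$ be the product of the elements $\psi_{R_t}(a_t)$, $t\in I_i$, in that order. The map
$$
(a_1,\ldots,a_n,y_0,\ldots,y_k)\longmapsto y_0f_1y_1f_2\cdots f_ky_k
$$
belongs to $W_{n+k+1}$. Put $y_i=u_i$ and restrict all the $a_t$ to $C$. By (\ref{link}), the map becomes $w$ times the form
$$
\varphi_1(f_1)\cdots\varphi_k(f_k)\in(C^{\otimes n})^*.
$$
Let $V_{\mathbf R}$ be the span of these forms, over all choices of the orderings. The specialization just described is linear on $W_{n+k+1}$ and does not depend on $\mathbf R$. Since $w\ne0$, Remark~\ref{maps} gives
\begin{equation}\label{sumV}
c^G_{n+k+1}(A)\ge\dim\sum_{\mathbf R}V_{\mathbf R}.
\end{equation}

The projection $B\to D_i$ is an algebra homomorphism, and $R_t$ is the only block that $\psi_{R_t}$ sends to $D_i$ when $t\in I_i$. So $\varphi_i(f_i)=0$ as soon as some $a_t$, $t\in I_i$, lies in a block other than $R_t$. Thus $V_{\mathbf R}$ vanishes on every summand of (\ref{summands}) except the one indexed by $\mathbf R$, and the sum in (\ref{sumV}) is direct.

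On that summand, use $\psi_{R_t}$ to identify $R_t$ with $D_i$ for $t\in I_i$. The sets $I_i$ are disjoint and are ordered independently, so $V_{\mathbf R}$ becomes $U_{n_1}(r_1)\otimes\cdots\otimes U_{n_k}(r_k)$. By Proposition~\ref{matrix},
$$
\dim V_{\mathbf R}\ \ge\ \prod_{i=1}^k\frac{r_i^{2n_i}}{(n_i+1)^{r_i^2}}
\ \ge\ \frac{\dim(R_1\otimes\cdots\otimes R_n)}{(n+1)^d}.
$$
Summing over $\mathbf R$, we get $c^G_{n+k+1}(A)\ge\dim(C^{\otimes n})/(n+1)^d=d^n/(n+1)^d$.
\end{proof}

The two lemmas give the main theorem of \cite{AGL} in the following explicit form.

\begin{theorem}\label{main}
Let $A$ be a finite dimensional algebra over an algebraically closed field of characteristic zero, graded by a finite abelian group $G$. Let $m$ be the number of graded simple components of $A/J$, let $J^{l+1}=0$, and let $d$ be the dimension of a largest admissible semisimple graded subalgebra, as in Definition~\ref{defd}. If $A$ is not nilpotent, then for all $n\ge1$
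$$
d^{-m-1}\,n^{-d}\,d^n\ \le\ c_n^G(A)\ \le\ 2^m(\dim A)^{l+1}\,n^l\,d^n.
$$
If $A$ is nilpotent, then $d=0$ and $c_n^G(A)=0$ for $n>l$. In both cases
$$
\exp^G(A)=\lim_{n\to\infty}\sqrt[n]{c_n^G(A)}=d.
$$
\end{theorem}

\begin{proof}
If $A$ is nilpotent, then $A=J$ and the claim is clear. Otherwise the upper bound is Lemma~\ref{upperlemma}. For $n>k+1$, Lemma~\ref{lowerlemma} gives $c_n^G(A)\ge d^{n-k-1}n^{-d}$. The same inequality holds for $n\le k+1$, because $A^n\ne0$ implies $c_n^G(A)\ge1$. As $k\le m$, the lower bound follows.
\end{proof}

\begin{corollary}\label{anyfield}
For a finite dimensional algebra $A$ over any field $F$ of characteristic zero, graded by a finite abelian group $G$, the limit $\exp^G(A)$ exists and is a non-negative integer.
\end{corollary}

\begin{proof}
The map $f\mapsto\tilde f$ in the proof of Remark~\ref{maps} is defined over any field, and its rank is $c_n^G(A)$. Its matrix, with respect to the monomials and a basis of $A$, is the same for $A$ and for $A\otimes_F\overline F$. The two algebras therefore have the same graded codimensions, and Theorem~\ref{main} applies to the second.
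\end{proof}

\end{document}
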